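\documentclass[onecolumn,10pt]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pf}{\noindent{\quad\ \ \bf Proof:}\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Bounds on the Keys of Puncturable Pseudorandom Functions and Distributed Point Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Puncturable pseudorandom functions and distributed point functions on $N$ points are built from the tree of Goldreich, Goldwasser and Micali (GGM). At security level $\lambda$, their keys have length of order $\lambda\log N$. In this paper, we study whether the factor $\log N$ is necessary in the random oracle model. For every $N$, once $\lambda$ is large compared with $N$ and with the logarithm of the number of queries, we prove that both primitives need keys of $\Omega(\lambda\log N)$ bits. The constant is absolute, and the oracle may be used in an arbitrary adaptive way. Thus the optimal ratio of key length to security level is $\Theta(\log N)$. For puncturable pseudorandom functions we also treat larger domains. Schemes with a fixed query pattern need about $\lambda\ln N$ bits, which is within a factor $1/\ln 2$ of the GGM tree. Adaptive schemes that evaluate a point with at most $\lambda^{1-\varepsilon}$ queries need $\Omega(\lambda\log N)$ bits on every domain of polynomial size.
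\end{abstract}

\section{Introduction}
In 1984, Goldreich, Goldwasser and Micali \cite{GGM} showed how to expand one seed into $N$ pseudorandom values by applying a length-doubling generator along a binary tree. Three decades later it was observed that this tree can be \textit{punctured} \cite{BW,BGI14,KPTZ}. The seeds that hang off the path from the root to a leaf $x$ determine all the other leaves, while $x$ itself stays hidden. With seeds of $\lambda$ bits, the punctured key has $\lambda\lceil\log N\rceil$ bits. Such keys are transmitted in signatures based on multiparty computation in the head \cite{KKW} and in protocols for silent oblivious transfer \cite{BCG}, so their length is a direct cost in these applications.

In 2014, Gilboa and Ishai \cite{GI} introduced the distributed point function (DPF). A DPF splits a vector with one nonzero entry into two additive shares, each given by a short key that hides the vector. Boyle, Gilboa and Ishai \cite{BGI15,BGI16} obtained keys of $O(\lambda\log N)$ bits, again from a tree. Later constructions save oracle calls \cite{Half} or have additional features \cite{BGIK}. However, for outputs of $\lambda$ bits, no construction from symmetric primitives has improved on the order $\lambda\log N$. This raises the problem of whether the factor $\log N$ can be avoided.

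The known lower bounds near this problem concern other measures or restricted models. Beimel, Malkin and Mazor \cite{BMM} and Alon, Dinur and Venkitasubramaniam \cite{ADV} bounded the number of generator calls in classes of black-box pseudorandom functions. In the random oracle model, the number of queries was bounded by Barak and Mahmoody \cite{BM07} for signatures, and by Christ, Korten, Malkin, Mazor and Patel \cite{CKMMP} for the verifier of a vector commitment. The result closest in spirit to ours is due to Micciancio and Panjwani \cite{MP}. They proved that trees are optimal for multicast key distribution, in a symbolic model where keys are atoms. For punctured keys and two-party DPF keys in the random oracle model, we know of no published bound beyond the trivial $\Omega(\lambda)$.

In this paper, we determine the optimal \textit{rate} of both primitives up to an absolute constant. Here the rate is the ratio of the key length $\ell$ to $\lambda$, for fixed $N$ and $\lambda\to\infty$. We prove that punctured keys have rate at least $\frac1{11}\ln N$ and that DPF keys have rate $\Omega(\log N)$. These bounds hold for all constructions making $2^{o(\lambda)}$ queries. For punctured keys we have two further bounds, which allow $N$ to be large. If the query pattern is fixed, as in the GGM tree, and there are $q$ queries, then $\ell\ge(\lambda-O(\log Nq))\ln N$ for every $N$. If the queries are adaptive but each point is evaluated with at most $\lambda^{1-\varepsilon}$ of them, then $\ell=\Omega(\lambda\log N)$ for polynomial $N$. One range is not settled. For unrestricted polynomial-time constructions our bound is $\Omega(\lambda\min\{\log N,\log\log\lambda\})$, which matches the tree only for $N\le(\log\lambda)^{O(1)}$.

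The proofs sort the oracle queries by the number of key holders who know them. Consider the queries that are known to all but at most $i$ of the $N$ holders. Every holder must miss $\lambda$ bits among them, so by double counting they contain $N\lambda/i$ secret bits. The submodularity of entropy allows us to add these amounts over $i$, and a harmonic sum appears. The difficulty with adaptive schemes is that a holder does not know which of its queries are shared with whom, and this information can be far longer than the key. We overcome it by showing that the common queries of two algorithms with short inputs can be regenerated from a few of them. The procedure learns likely queries, in the manner of Impagliazzo and Rudich \cite{IR} and Barak and Mahmoody \cite{BM09}. Its analysis bounds the information in the queries that this learning misses. Common queries were related to communication in a different way, for key agreement, by Haitner, Mazor, Oshman, Reingold and Yehudayoff \cite{HMORY}.

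Section II contains the definitions and two entropy lemmas. Schemes with a simple query pattern are treated in Section III, and general schemes in Section IV. In Section V we transfer the general bound to DPFs. Section VI lists the remaining questions, and one calculation is deferred to the Appendix.

\section{Preliminaries}
We write $[N]=\{1,\ldots,N\}$, where $N\ge2$, and $\log$ has base $2$. Shannon entropy and mutual information are denoted by $H$ and $I$. The \textit{oracle} $O$ is a uniformly random function from a finite set $\mathcal D$ to $\{0,1\}^n$. Algorithms are charged only for their queries, and never repeat a query. The \textit{transcript} of an algorithm is its sequence of queries and answers. Probabilities are taken over $O$ and all coins.

\begin{definition}\label{def}
In each item below, $\Gen$ is a randomized algorithm, $\Eval$ is a deterministic algorithm, and each makes at most $q$ queries.
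\begin{description}
\item[(1)] In an $(N,\ell,q,\lambda)$ \textit{puncturing scheme}, $\Gen$ outputs values $s_1,\ldots,s_N$ and keys $k_1,\ldots,k_N\in\{0,1\}^\ell$, and $\Eval(x,k_x)$ always outputs $(s_j)_{j\ne x}$. For all $x$ and $T$, an algorithm that receives $k_x$ and makes $T$ queries outputs $s_x$ with probability at most $(T+1)2^{-\lambda}$.
\item[(2)] A \textit{weak} $(N,\ell,q,\lambda)$ puncturing scheme has the same correctness and security, but $\Gen$ outputs only the values. The keys are arbitrary random variables, jointly distributed with $O$ and the coins of $\Gen$, such that $H(k_x)\le\ell$.
\item[(3)] In an $(N,\ell,q,\lambda)$ \textit{DPF}, $\Gen(\alpha,\beta)$ takes $\alpha\in[N]$ and $\beta\in\{0,1\}^\lambda$ and outputs $k_0,k_1\in\{0,1\}^\ell$. The algorithm $\Eval(i,k_i)$ outputs $z_i(1),\ldots,z_i(N)\in\{0,1\}^\lambda$, and $z_0(j)\oplus z_1(j)$ is $\beta$ for $j=\alpha$ and $0$ otherwise. An algorithm that receives one key $k_i$ and makes $T$ queries distinguishes any two inputs of $\Gen$ with advantage at most $(T+1)2^{-\lambda}$.
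\end{description}
\end{definition}

A puncturable pseudorandom function with long outputs, restricted to any $N$ points, is a puncturing scheme, since pseudorandomness implies unpredictability. We call the evaluation with $k_x$ the \textit{holder} $x$.

It is convenient to make the values appear as queries. We add to $\mathcal D$ new strings $(j,s)$, called \textit{markers}, and let every algorithm finish by querying $(j,s)$ for each value $s$ that it outputs at a position $j$. Security is unaffected, because an adversary can simulate the new part of the oracle. In a puncturing scheme, the marker $(x,s_x)$ is then queried by $\Gen$ and by every holder except $x$.

\begin{definition}
A \textit{record} is a random variable $V$ that determines a set $\tau\subseteq\mathcal D$ and the restriction of $O$ to $\tau$. Its \textit{cost} is $c(V)=H(V)-n\E|\tau|$.
\end{definition}

\begin{lemma}\label{basic}
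Let $a$ be a random variable, arbitrarily correlated with $O$.
\begin{description}
\item[(a)] If $(a,Y)$ determines a set $\tau$ and the restriction of $O$ to $\tau$, then $H(Y\mid a)\ge n\E|\tau|-I(a;O)$. In particular, every record has nonnegative cost.
\item[(b)] If a deterministic algorithm with input $a$ queries the set $\tau$ and outputs $Y$, then $H(Y)\le H(a)+n\E|\tau|$.
\end{description}
\end{lemma}
\pf We have $H(O\mid a)=n|\mathcal D|-I(a;O)$ and $H(O\mid a,Y)\le n|\mathcal D|-n\E|\tau|$. Their difference is at most $H(Y\mid a)$, which gives (a). For (b), once $a$ is fixed, the possible answer sequences form a prefix-free code, and the answer sequence determines $Y$.\qed

The next lemma is the entropy form of a standard property of the Lov\'asz extension of a submodular function \cite{Lov}. It refines Shearer's inequality \cite{CGFS} and has the same proof.

\begin{lemma}[\cite{Lov}]\label{level}
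Let $(V_e)$ be a finite family of random variables, with a set $X_e\subseteq[N]$ for each index $e$. Then
\begin{equation*}
\sum_{x=1}^N H(V_e:\,x\in X_e)\ \ge\ \sum_{r=1}^N H(V_e:\,|X_e|\ge r).
\end{equation*}
\end{lemma}
\pf Order the indices by decreasing $|X_e|$, and let $h_e$ be the entropy of $V_e$ given all earlier variables. By the chain rule, the right side equals $\sum_e|X_e|h_e$. Since conditioning does not increase entropy, the term $x$ on the left is at least $\sum_{e:\,x\in X_e}h_e$.\qed

We shall repeatedly use Jensen's inequality in the following form. Suppose that an adversary makes a sequence of guesses, and that in a given outcome of the scheme they are all correct with probability $p$. Then they are all correct with overall probability $\E p\ge2^{-\E\log(1/p)}$. To \textit{guess} a random variable $Y$ means to draw an independent sample from its distribution. This contributes $H(Y)$ to $\E\log(1/p)$.

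\section{Bounds for schemes with a simple query pattern}
\subsection{A known upper bound}
\begin{theorem}[\cite{GGM,BW,BGI14,KPTZ}]\label{ggm}
For $n=2\lambda$, there is an $(N,\lambda\lceil\log N\rceil,N,\lambda)$ puncturing scheme.
\end{theorem}

In this scheme the root of a balanced binary tree receives a random seed, and a node $v$ with seed $s$ gives the two halves of $O(v,s)$ to its children. Until an adversary queries a node on the hidden path together with its seed, its view is independent of the seeds on that path. This gives the probability $(T+1)2^{-\lambda}$.

\subsection{A new lower bound}
Given a puncturing scheme, extend $\Gen$ so that it also runs all $N$ evaluations. Pad it with dummy queries so that, with the markers last, it makes exactly $M=(N+1)q+N$ queries $u_1,\ldots,u_M$. Let $\Pi_x$ be the sequence of indices of the queries of holder $x$, in the order in which $x$ makes them. We call $\Pi=(\Pi_1,\ldots,\Pi_N)$ the \textit{pattern} of the scheme. The GGM tree has a fixed pattern, that is, $H(\Pi)=0$.

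\begin{theorem}\label{pattern}
If the pattern of an $(N,\ell,q,\lambda)$ puncturing scheme has entropy $\eta$, then
\begin{equation*}
\ell\ge\bigl(\lambda-\log(M+1)-\eta\bigr)\ln N-\eta.
\end{equation*}
\end{theorem}
\pf Put $y_t=O(u_t)$, $V_t=(u_t,y_t)$, $X_t=\{x:\,t\in\Pi_x\}$ and $E_r=\{t:\,|X_t|\ge r\}$. These sets are determined by $\Pi$. For a value $\pi$ of $\Pi$ and $t\in E_r$, let
\begin{equation*}
\sigma_{r,t}(\pi)=H\bigl(u_t\mid (V_{t'})_{t'\in E_r,\,t'<t},\ \Pi=\pi\bigr).
\end{equation*}
Define
\begin{equation*}
S_r=\E\sum_{t\in E_r}\sigma_{r,t}(\Pi),\qquad S_{r,x}=\E\sum_{t\in E_r:\ x\notin X_t}\sigma_{r,t}(\Pi).
\end{equation*}

We first bound the numbers $S_r$ from above. Let $a$ be the coins of $\Gen$, and let $d_t(\pi)=n-H(y_t\mid a,y_1,\ldots,y_{t-1},\Pi=\pi)\ge0$. Given $a$, the answers are independent and uniform. Hence $\E\sum_t d_t(\Pi)=I(\Pi;y_1,\ldots,y_M\mid a)\le\eta$. The variables $a,y_1,\ldots,y_{t-1}$ determine $V_1,\ldots,V_{t-1}$ and $u_t$, so the chain rule gives
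\begin{equation*}
H(V_t:\,t\in E_r\mid\Pi)\ge S_r+n\E|E_r|-\eta.
\end{equation*}
By Lemma \ref{basic}(b), $H(V_t:\,x\in X_t\mid\Pi)\le\ell+n\E|\Pi_x|$. Now apply Lemma \ref{level} for each value of $\Pi$ and average. Since $\sum_x|\Pi_x|=\sum_r|E_r|$, the terms containing $n$ cancel, and
\begin{equation*}
N\ell\ge\sum_{r=1}^N S_r-N\eta.\tag{1}
\end{equation*}

Next fix $r\le N-1$ and $x\in[N]$, and consider the following adversary with input $k_x$. It guesses $\Pi$ and runs $\Eval(x,k_x)$, which yields $V_t$ for $t\in\Pi_x$. It then goes through the remaining $t\in E_r$ in increasing order. For each of them, it samples $u_t$ from its distribution given $\Pi$ and the earlier $V_{t'}$, $t'\in E_r$, and queries the sample. It gives up if it would exceed $M$ queries. All its guesses are correct with probability at least $2^{-\eta-S_{r,x}}$. In that case it has found the marker $(x,s_x)$, whose index lies in $E_r$. Security therefore requires
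\begin{equation*}
S_{r,x}\ge\lambda':=\lambda-\log(M+1)-\eta.
\end{equation*}
Each $t\in E_r$ is missed by at most $N-r$ holders. Thus $(N-r)S_r\ge\sum_xS_{r,x}\ge N\lambda'$. We may assume $\lambda'\ge0$. Substituting into (1), and using $S_N\ge0$ and $\sum_{i=1}^{N-1}1/i\ge\ln N$, we obtain the theorem.\qed

\subsection{Two special cases}
\begin{coro}
A puncturing scheme with a fixed pattern satisfies $\ell\ge(\lambda-\log((N+1)(q+1)))\ln N$.
\end{coro}

\begin{coro}
Fix $\varepsilon>0$, and let $\lambda\to\infty$ with $q\le\lambda^{O(1)}$. If a holder can compute each single value with at most $\lambda^{1-\varepsilon}$ queries, then
\begin{equation*}
\ell\ge(1-o(1))\,\lambda\min\{\ln N,\tfrac{\varepsilon}{3}\ln\lambda\}.
\end{equation*}
In particular, $\ell=\Omega(\lambda\log N)$ whenever $N\le\lambda^{O(1)}$.
\end{coro}
\pf Restrict the scheme to $N'=\min\{N,\lfloor\lambda^{\varepsilon/3}\rfloor\}$ points. Its pattern consists of $O(N'^2\lambda^{1-\varepsilon})$ indices of $O(\log\lambda)$ bits each. Hence $\eta=o(\lambda)$ in Theorem \ref{pattern}.\qed

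\section{A lower bound for general puncturing schemes}
For a general scheme, $H(\Pi)$ may greatly exceed $\lambda$, and then Theorem \ref{pattern} says nothing. In this section we remove the dependence on the pattern.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every weak $(N,\ell,q,\lambda)$ puncturing scheme with $\lambda\ge2^{CN^3}\log(nq+2)$ satisfies
\begin{equation*}
\ell\ge\tfrac1{11}\,\lambda\ln N.
\end{equation*}
\end{theorem}

The proof rests on two lemmas. In both of them the oracle has one-bit answers, which we write as $\pm1$.

\subsection{Regenerating a record from few queries}
Let $V$ be a record with set $\tau$. Let $\mathsf A$ be a deterministic algorithm with a random input $a$ and queries $u_1,u_2,\ldots$. The variables $V$ and $a$ may depend on each other and on $O$ in any way. Suppose that $|\tau|$ and the number of queries of $\mathsf A$ are always less than $2^m$, and let $b\ge210m$, where $m$ and $b$ are positive integers.

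The \textit{regeneration procedure} writes a history $\Gamma$ and keeps the set $L$ of strings that it has queried. Both are initially empty.
\begin{description}
\item[(i)] While fewer than $2^{b+2m}$ queries have been made in all executions of this step together, and some $u\notin L$ satisfies $\Pr[u\in\tau\mid\Gamma]\ge2^{-b}$, query the first such $u$ and append the answer to $\Gamma$.
\item[(ii)] If no $u_t$ lies in $\tau\setminus L$, append the symbol $\bot$ and stop. Otherwise take the least $t$ with $u_t\in\tau\setminus L$ and append the symbol $(t,u_t)$. Then query $u_t$, append the answer, and return to (i).
\end{description}
The strings $u_t$ chosen in (ii) are the \textit{roots}, and $K$ is their number. The \textit{surprisal} of a symbol is $\log(1/p)$, where $p$ is its probability given the preceding history. Let $S$ be the expected total surprisal of the $K+1$ symbols.

The procedure makes fewer than $2^{2b}$ queries, and at the end $L$ contains every query of $\mathsf A$ that lies in $\tau$. Anyone who has access to $O$ and is told the symbols can run it.

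\begin{lemma}\label{regen}
We have $\E K\le S/b+1$ and $S\le10\,c(V)+24\,I(a;O)+47m$.
\end{lemma}
\pf Each query in (i) lies in $\tau$ with conditional probability at least $2^{-b}$. Hence the expected number of these queries is at most $2^{b+m}$, and the limit in (i) is reached with probability at most $2^{-m}$. As $K<2^m$, this event contributes at most $1$ to $\E K$. If the limit is not reached, every root has surprisal at least $b$. This proves the first claim.

Put $\kappa=I(a;O)+m(\E K+1)$. In the Appendix we show that
\begin{equation*}
S\le9\,c(V)+21\kappa.\tag{2}
\end{equation*}
By the first claim, $21m(\E K+1)\le S/10+42m$. Substituting this into (2) gives the second claim.\qed

\subsection{The common queries of two algorithms}
\begin{lemma}\label{common}
Let $\mathsf A_1,\mathsf A_2$ be deterministic algorithms making fewer than $2^m$ queries, whose random inputs have entropy at most $h$ each. Let $210m\le b\le h$. Then there are a deterministic algorithm $\mathsf C$ making fewer than $2^{2b}$ queries, a random binary string $w$, and a random sequence $\pi$, called the \textit{address}, with the following properties.
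\begin{description}
\item[(a)] $\mathsf C(w)$ makes every query that is common to $\mathsf A_1$ and $\mathsf A_2$.
\item[(b)] $\E|w|\le36h$ and $H(w)\le80h$.
\item[(c)] The address has at most $37h/b$ entries on average, each from an alphabet of size $2^{2m}$, and $H(\pi)\le74hm/b$.
\item[(d)] From $\pi$ and the transcript of either one of $\mathsf A_1,\mathsf A_2$, one can compute $w$ by making only the queries of $\mathsf C(w)$.
\end{description}
\end{lemma}
\pf Run the regeneration procedure with $\mathsf A=\mathsf A_1$, and with the transcript of $\mathsf A_2$ as $V$. By Lemma \ref{basic}(b), $c(V)\le h$. So Lemma \ref{regen} gives $S\le34h+47m\le35h$ and $\E K+1\le37h/b$.

For each history, fix a prefix-free code in which a symbol of conditional probability $p$ has length $\lceil\log(1/p)\rceil$. Let $w$ be the concatenation of the codewords of the symbols. The algorithm $\mathsf C$ runs the procedure and decodes the symbols from $w$ as it needs them. Then (a) holds, and $\E|w|\le S+\E K+1\le36h$. Every random binary string satisfies $H(w)\le2\E|w|+1$, which gives (b).

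Let $\pi$ list the positions of each root in the two transcripts, and end with $\bot$. This gives (c). Together with either transcript, $\pi$ determines all the symbols, which gives (d).\qed

\subsection{The general lower bound}
\textbf{Proof of Theorem \ref{main}}. We may assume $\ell\le N\lambda$. Replace each query by $n$ one-bit queries, which preserves security, and add the markers. Now $\Gen$ and $\Eval$ make fewer than $2^m$ queries, where $m=\lceil\log(nq+N+1)\rceil$. Put
\begin{equation*}
G=80\cdot4^N,\quad R=10^5N4^NG^N,\quad h_r=G^{r-1}N\lambda,\quad m_r=(3R)^{r-1}m,\quad m^*=2m_N,\quad b^*=Rm^*.
\end{equation*}
Since $b^*=2^{O(N^3)}m$, we can choose $C$ so that $b^*\le\lambda/1000$.

\textit{Step 1: an algorithm for each set of holders.} For every nonempty $U\subseteq[N]$ we define a deterministic algorithm $\mathsf A_U$ with a random input. If $|U|=r$, its input will have entropy at most $h_r$ and it will make fewer than $2^{m_r}$ queries. Let $\mathsf A_{\{x\}}$ be $\Eval(x,k_x)$. For $|U|=r\ge2$, consider all pairs $J,J'$ of proper subsets of $U$ with $J\cup J'=U$. Apply Lemma \ref{common} to $\mathsf A_J$ and $\mathsf A_{J'}$, with the parameters $h_{r-1}$, $m_{r-1}$ and $b=Rm_{r-1}$. Let $\mathsf A_U$ run the resulting algorithms $\mathsf C(w)$ one after another. There are at most $4^N$ pairs. Hence the input of $\mathsf A_U$ has entropy at most $4^N\cdot80h_{r-1}=h_r$, and $\mathsf A_U$ makes fewer than $4^N2^{2b}\le2^{m_r}$ queries.

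Let $\Theta$ consist of all the addresses used in this construction. There are at most $4^N$ of them altogether, so
\begin{equation*}
H(\Theta)\le4^N\cdot74h_N/R\le\lambda/1000.
\end{equation*}
Write $V_U$ for the transcript of $\mathsf A_U$ and $\Lambda_U$ for its set of queries. By construction, $\Lambda_J\cap\Lambda_{J'}\subseteq\Lambda_{J\cup J'}$ for all $J,J'$. Therefore each string $u\in\bigcup_U\Lambda_U$ has a largest set $U(u)$ with $u\in\Lambda_{U(u)}$. Define
\begin{equation*}
\Lambda^x=\bigcup_{U\ni x}\Lambda_U=\{u:\,x\in U(u)\},\qquad
\tau_r=\bigcup_{|U|\ge r}\Lambda_U=\{u:\,|U(u)|\ge r\}.
\end{equation*}
These sets have fewer than $2^{m^*}$ elements, and
\begin{equation*}
\sum_{x=1}^N|\Lambda^x|=\sum_u|U(u)|=\sum_{r=1}^N|\tau_r|.\tag{3}
\end{equation*}

\textit{Step 2: the total cost is small.} From $k_x$ and $\Theta$ one can run every $\mathsf A_U$ with $x\in U$, by querying exactly $\Lambda^x$. This follows by induction on $|U|$ from Lemma \ref{common}(d), since one member of each pair $J,J'$ contains $x$. Thus Lemma \ref{basic}(b) gives
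\begin{equation*}
H(V_U:\,x\in U)\le\ell+\lambda/1000+\E|\Lambda^x|.
\end{equation*}
The variable $W_r=(V_U:\,|U|\ge r)$ is a record with set $\tau_r$. By Lemma \ref{level} and (3),
\begin{equation*}
\sum_{r=1}^Nc(W_r)\le N(\ell+\lambda/1000).\tag{4}
\end{equation*}
All costs are nonnegative, so each of them is at most $2N^2\lambda$.

\textit{Step 3: each cost is large.} Fix $r\le N-1$. Run the regeneration procedure with $V=W_r$, $\mathsf A=\Gen$ and the parameters $m^*,b^*$. The input $a$ consists of the coins of $\Gen$, so $I(a;O)=0$. By Lemma \ref{regen},
\begin{equation*}
S\le10\,c(W_r)+47m^*\le21N^2\lambda.\tag{5}
\end{equation*}
Each marker $(x,s_x)$ is queried by $N-1$ holders, and hence lies in $\tau_r$. It is also queried by $\Gen$. It therefore belongs to $L$ at the end of the procedure.

Fix $x$, and let $S_x$ be the expected total surprisal of the roots outside $\Lambda^x$. Let $\rho$ be the following sequence, with one entry for each symbol. For a root $u_t\in\Lambda^x$, the entry is $t$ together with the position of $u_t$ in $\Lambda^x$. For any other root it is a blank, and the last entry is $\bot$. Then
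\begin{equation*}
H(\rho)\le2m^*(\E K+1)\le42N^2\lambda/R+4m^*\le\lambda/1000.
\end{equation*}
An adversary with input $k_x$ guesses $\Theta$ and $\rho$, computes $\Lambda^x$, and runs the procedure. At each blank it samples the symbol from its distribution given the history. Finally it picks a random element of $L$ and reads it as the marker $(x,s_x)$. With correct guesses it makes fewer than $2^{3b^*}$ queries, and it gives up if it would need more. Its success probability is at least
\begin{equation*}
2^{-H(\Theta)-H(\rho)-S_x-2b^*}.
\end{equation*}
Security gives $S_x\ge\lambda-H(\Theta)-H(\rho)-5b^*\ge0.99\lambda$.

Every root lies in $\tau_r$, so it is outside $\Lambda^x$ for at most $N-r$ values of $x$. Hence $(N-r)S\ge\sum_xS_x\ge0.99N\lambda$. With (5) and $47m^*\le0.01\lambda$, we get
\begin{equation*}
c(W_r)\ge0.098\,\frac{N\lambda}{N-r},\qquad1\le r\le N-1.
\end{equation*}
Substituting this into (4) gives $\ell\ge0.098\lambda\sum_{i=1}^{N-1}1/i-0.001\lambda\ge\frac1{11}\lambda\ln N$.\qed

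Combining Theorems \ref{ggm} and \ref{main}, we obtain the order of the optimal rate.

\begin{coro}\label{rate}
Fix $N$. Among all families of puncturing schemes with $\lambda\to\infty$ and $nq\le2^{o(\lambda)}$, the infimum of $\liminf\ell/\lambda$ lies between $\frac1{11}\ln N$ and $\lceil\log N\rceil$.
\end{coro}

When $N$ grows, we can restrict the scheme to $\Theta((\log\lambda)^{1/3})$ points.

\begin{coro}\label{grow}
If $nq\le\lambda^{O(1)}$, then every puncturing scheme has $\ell=\Omega(\lambda\min\{\log N,\log\log\lambda\})$. In particular, keys of $O(\lambda)$ bits are possible only for bounded $N$.
\end{coro}

\section{A lower bound for distributed point functions}
In a DPF both keys may depend on $\alpha$, so keys for different points do not exist side by side. We bring them together by a minimax argument. The resulting keys need not be efficiently computable, which is why Theorem \ref{main} was stated for weak schemes.

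\begin{theorem}\label{dpf}
There is an absolute constant $C'$ such that every $(N,\ell,q,\lambda)$ DPF with $\lambda\ge2^{C'N^3}\log(nq+2)$ satisfies $\ell\ge10^{-4}\lambda\ln N$.
\end{theorem}
\pf Assume that $\ell<h:=10^{-4}\lambda\ln N$. Pass to one-bit answers and add the markers, so that each algorithm makes fewer than $2^m$ queries, where $m=\lceil\log(nq+N+1)\rceil$. Put $b=10^4Nm$. We take $C'$ so large that $2bN\le h$ and the lower-order terms below are absorbed.

By \textit{world $x$} we mean the experiment in which $\alpha=x$ and $\beta$ is uniform. We construct a weak puncturing scheme whose values are $z_0(1),\ldots,z_0(N)$ in world $1$. Fix $x\in[N]$.

\textit{Candidate keys.} Apply Lemma \ref{common} in world $x$ to the two evaluations, and let $\mathsf C$ be the resulting algorithm. We use two kinds of keys, told apart by one bit. The \textit{plain} key lists the values $z_0(j)$, $j\ne x$. A \textit{short} key consists of an input $w$ such that $\mathsf C(w)$ queries all the markers $(j,z_0(j))$, $j\ne x$, together with the positions of these queries. It has at most $|w|+2bN$ bits. A fixed algorithm recovers $(z_0(j))_{j\ne x}$ from a key of either kind, with fewer than $2^{2b}$ queries.

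Given $k_0$, the \textit{candidates} are the plain key and the short keys of length at most $N\lambda$ that arise, through Lemma \ref{common}(d), from an address with at most $37N\lambda/b$ entries. There are fewer than $2^{\lambda/100}$ choices here.

In world $x$, the markers with $j\ne x$ are common queries, so the actual address yields a short key. Call this key \textit{true} if it is a candidate, and otherwise call the plain key true. By Markov's inequality the address is too long with probability at most $h/(N\lambda)$. So the expected length of the true key is at most $36h+2bN+h\le38h$.

\textit{A good key against one adversary.} Let $\mathsf B$ be a randomized adversary that makes at most $2^{\lambda/10}$ queries and tries to compute $z_0(x)$ from a key. In world $x$, an algorithm with input $k_1$ and $T$ queries finds $\beta$ with probability at most $(T+2)2^{-\lambda}$, by comparison with $\Gen(x,0)$. Such an algorithm can produce the true key with probability at least $2^{-\lambda/100}$, by making one of the above choices at random and using Lemma \ref{common}(d). It can then run $\mathsf B$ and add $z_1(x)$ to the result. It follows that in world $x$, $\mathsf B$ succeeds on the true key with probability at most $2^{-3\lambda/4}$.

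Consider the following rule, with input $k_0$. Run $\mathsf B$ independently $k=\lceil2^{\lambda/4}\rceil$ times on each candidate, and discard the candidates on which some run succeeds. Choose a shortest remaining candidate, or the plain key if none remains.

In world $x$, the true key is discarded with probability at most $2^{-\lambda/4}$. Hence the chosen key has expected length at most $38h+N\lambda2^{-\lambda/4}$. Suppose that, for given $k_0$ and $O$, the adversary succeeds on a candidate with probability $p$. The probability that this candidate remains and that a further run succeeds on it is $p(1-p)^k\le1/k$. So a further run succeeds on the chosen key with probability at most $2^{-\lambda/4}+2^{\lambda/100}/k$.

This whole experiment uses only $k_0$ and fewer than $2^{\lambda/2}$ queries. Its outcomes in worlds $x$ and $1$ therefore have statistical distance at most $2^{-\lambda/2}$. In world $1$, the expected length is thus at most $39h$, and the success probability is at most $2^{-\lambda/5}$. That is, the chosen key $\tilde k$ satisfies
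\begin{equation*}
\E|\tilde k|/h+2^{\lambda/5}\Pr[\mathsf B(\tilde k)=z_0(x)]\le40.\tag{6}
\end{equation*}

\textit{A good key against all adversaries.} Regard the left side of (6) as the payoff of a finite zero-sum game in world $1$. One player assigns a candidate to each pair $(k_0,O)$. The other chooses a deterministic adversary with at most $2^{\lambda/10}$ queries. We have shown that every mixed strategy of the second player has a reply with payoff at most $40$. By the minimax theorem, a single random key $\tilde k_x$ satisfies (6) against all these adversaries. Then $H(\tilde k_x)\le2\cdot40h+1\le81h$, and each adversary succeeds with probability at most $40\cdot2^{-\lambda/5}\le2^{-\lambda/10}$.

Doing this for every $x$ gives a weak $(N,81h,2^{2b},\lambda/10)$ puncturing scheme. For adversaries with more than $2^{\lambda/10}$ queries, its security condition is vacuous. If $C'$ is large enough, Theorem \ref{main} applies and yields $81h\ge\lambda\ln N/110$. This contradicts the choice of $h$.\qed

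Together with the construction in \cite{BGI16}, Theorem \ref{dpf} shows that the optimal rate of a DPF is $\Theta(\log N)$. By restricting the domain, Corollary \ref{grow} holds for DPFs as well.

\section{Conclusions}
We studied the key length of two tree-based primitives in the random oracle model, and proved that the optimal rate of each is $\Theta(\log N)$. For punctured keys we also obtained bounds of the right order on large domains, when the query pattern is fixed or each evaluation makes few queries.

Two questions remain. The first is whether $\Omega(\lambda\log N)$ holds for unrestricted schemes on domains larger than $(\log\lambda)^{O(1)}$. Our proof builds an algorithm for every set of holders, and this is what limits $N$. The second is the exact constant: even for fixed patterns, the optimal rate is only known to lie between $\ln N$ and $\lceil\log N\rceil$.

\appendix
{\bf Proof of inequality $(2)$ in Lemma \ref{regen}.}
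Let $1-\varphi(z)$ be the entropy of a $\pm1$ variable with mean $z$. The power series of $\varphi$ has only the powers $z^2,z^4,\ldots$. Its coefficients are positive, sum to $1$, and begin with $1/(2\ln2)$. Hence
\begin{equation*}
\tfrac23z^2\le\varphi(z)\le z^2,\qquad-1\le z\le1.\tag{7}
\end{equation*}

Consider a query $u$ of the procedure, made in either step. Let $y$ be its answer and $\Gamma$ the history just before $y$ is appended. Note that $\Gamma$ determines $u$. Put
\begin{equation*}
\mu=\E[y\mid\Gamma],\qquad\nu=\E[y\mid\Gamma,V],\qquad\theta=\E[y\one_{u\in\tau}\mid\Gamma].
\end{equation*}
With sums over all queries of the procedure, define
\begin{equation*}
P_1=\E\sum\varphi(\mu),\qquad P_2=\E\sum\one_{u\notin\tau}\varphi(\nu),\qquad P_3=\E\sum\theta^2.
\end{equation*}
Let $\Gamma^*$ be the final history, and let $L$ be the final set. Given $V$, a symbol has at most $2^{2m}$ possible values, and the answers on $\tau$ are known. So the chain rule gives
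\begin{equation*}
H(\Gamma^*)=S+\E|L|-P_1,\qquad H(\Gamma^*\mid V)\le2\kappa+\E|L\setminus\tau|-P_2.\tag{8}
\end{equation*}
Since $\Gamma^*$ is a record with set $L$, its cost is nonnegative. Thus
\begin{equation*}
P_1\le S.\tag{9}
\end{equation*}
Moreover $\mu=\theta+\E[\one_{u\notin\tau}\nu\mid\Gamma]$, so $\mu^2\le2\theta^2+2\E[\one_{u\notin\tau}\nu^2\mid\Gamma]$. By (7),
\begin{equation*}
P_1\le2P_3+3P_2.\tag{10}
\end{equation*}

Now follow the procedure as an observer who knows $a$ and exposes more of the oracle. In step (ii), the observer first exposes the index $t$, or $\bot$. It then exposes, in order, the answers to $u_1,\ldots,u_{t-1}$, or to all queries of $\mathsf A$ in the case of $\bot$. It can then compute $u_t$ itself. The answers to the queries of the procedure are exposed when these queries are made. No answer is exposed twice. Let $\Omega$ be the whole exposed sequence, and let $Z$ be the set of strings whose answers are exposed. Call $a$ together with the current prefix of $\Omega$ the \textit{past}. The past determines the current history and what is to be exposed next.

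With sums over all exposed answers $y=O(u)$, define
\begin{equation*}
Q_1=\E\sum\varphi\bigl(\E[y\mid\text{past}]\bigr),\qquad
Q_2=\E\sum\one_{u\notin\tau}\,\varphi\bigl(\E[y\mid\text{past},V]\bigr).
\end{equation*}
The chain rule gives
\begin{equation*}
\begin{split}
H(\Omega\mid a)&\le m(\E K+1)+\E|Z|-Q_1,\\
H(\Omega\mid a,V)&\le m(\E K+1)+\E|Z\setminus\tau|-Q_2.
\end{split}
\end{equation*}
In the other direction, Lemma \ref{basic}(a) gives
\begin{equation*}
H(\Omega\mid a)\ge\E|Z|-I(a;O),\qquad H(\Omega,V\mid a)\ge\E|Z\cup\tau|-I(a;O).
\end{equation*}
We compare these bounds, using $H(\Omega,V\mid a)\le H(V)+H(\Omega\mid a,V)$. The result is
\begin{equation*}
Q_1\le\kappa,\qquad Q_2\le c(V)+\kappa,\qquad H(V\mid a,\Omega)\ge\E|\tau\setminus Z|-\kappa.\tag{11}
\end{equation*}
Every query of $\mathsf A$ in $\tau$ ends up in $L$, so $\tau\setminus Z=\tau\setminus L$. Since $(a,\Omega)$ determines $\Gamma^*$, the last part of (11) yields
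\begin{equation*}
I(V;\Gamma^*)\le c(V)+\E|\tau\cap L|+\kappa.
\end{equation*}
On the other hand, (8) shows that $I(V;\Gamma^*)\ge S-P_1+P_2+\E|\tau\cap L|-2\kappa$. Therefore
\begin{equation*}
S\le P_1-P_2+c(V)+3\kappa.\tag{12}
\end{equation*}

It remains to bound $P_3$. For a query $u$ of the procedure, let $F$ be the event that its answer $y$ has not been exposed before. This event is determined by the past. We claim that $u\in\tau$ implies $F$. Indeed, a string that has been exposed, but not yet queried by the procedure, is one of $u_1,\ldots,u_{t-1}$, where $t$ is the index of the latest root. By the minimality of $t$, it is not in $\tau$. Consequently $y\one_{u\in\tau}=y\one_F-y\one_F\one_{u\notin\tau}$, and
\begin{equation*}
\theta=\E\bigl[\one_F\,\E[y\mid\text{past}]\bigm|\Gamma\bigr]-\E\bigl[\one_F\one_{u\notin\tau}\,\E[y\mid\text{past},V]\bigm|\Gamma\bigr].
\end{equation*}
Square this identity, apply Jensen's inequality and (7), and sum over the queries. The queries for which $F$ holds correspond to distinct exposures, so by (11),
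\begin{equation*}
P_3\le3(Q_1+Q_2)\le3\,c(V)+6\kappa.
\end{equation*}
Finally, (10) and (9) give
\begin{equation*}
P_1-P_2\le\tfrac23(P_1+P_3)\le\tfrac23S+2\,c(V)+4\kappa.
\end{equation*}
Substituting into (12), we get $S/3\le3\,c(V)+7\kappa$, which is (2).\qed

\end{document}
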